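# Twisted buildings at infinity and the classification of affine twisted buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sykes introduced twisted buildings and proved that an affine building together with one of its façades is an example. We extend this theorem to buildings of every Coxeter type and prove its converse. We then classify the twisted buildings of affine type for all initial sections: each comes from a façade and a twinning of a prescribed factor of that façade. We also strengthen Sykes's theorem on apartments, and answer his question about satellites of infinite rank.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with set of reflections $T$, and let $A\subseteq T$ be an initial section of a reflection order. A *twisted building* of type $A$ [S] consists of a building $X$ of type $(W,S)$, a *satellite* building of type $(W_A,S_A)$, and a $W$-valued pairing between them. The axioms are recalled in §2. The types $\emptyset$ and $T$ give ordinary buildings and twin buildings. We speak of twisted buildings *over $X$*, and an isomorphism over $X$ is one that is the identity on $X$. Buildings need not be thick.

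### Previous results

Sykes proves two main theorems.

* An irreducible affine building and any of its façades form a twisted building [S, Thm. 4.9].
* A partial isometry into $X$ that is compatible with *one* chamber of the satellite extends to a twisted apartment [S, Thm. 3.25].

He gives no classification, and asks whether a Coxeter system of finite rank can have a satellite of infinite rank [S, Rem. 3.5].

Earlier, Caprace and Lécureux [CL] studied limits of chambers in arbitrary buildings and constructed buildings at infinity that generalise façades. These are close relatives of the satellites in Theorem A, but [CL] does not treat twistings. Codistances for $A=T$ were studied in [MV, DMV]. We take from [DMV] the idea of constructing the second building out of codistances.

### New results

Let $N(w)=\{r\in T:\ell(rw)<\ell(w)\}$. Call an initial section $B$ a *limit section* if on each finite subset of $T$ it agrees with some $N(w)$. Examples are the inversion sets of all infinite reduced words, and the sections in [S, Thm. 4.9]. In §3 we define a chamber system $\mathcal C_B(X)$ whose chambers are certain maps $X\to W$, the $B$-codistances.

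**Theorem A.** *Let $X$ be a building of arbitrary type $(W,S)$, and let $B$ be a limit section.*

1. *Every connected component of $\mathcal C_B(X)$ is a building of type $(W_B,S_B)$. With the evaluation pairing, it forms a twisted building of type $B$ over $X$.*
2. *Every twisted building of type $B$ over $X$ is isomorphic over $X$ to exactly one of these, by a unique isomorphism.*
3. *Every isometry $W\to X$ is the $X$-half of a twisted apartment in exactly one of them.*

Now let $W$ be irreducible affine. Regard roots $\beta$ as affine functions on the Euclidean apartment, with linear parts $\vec\beta$. For a vector $\lambda$ put
$$B_\lambda=\{r_\beta:\beta>0,\ \vec\beta(\lambda)<0\},\qquad W_\lambda=\langle r_\beta:\vec\beta(\lambda)=0\rangle .$$
The sections in [S, Thm. 4.9] are the $B_\lambda$ with $\lambda$ antidominant. We call the components of $\mathcal C_{B_\lambda}(X)$ the *façades of direction $\lambda$*; §5 explains why this agrees with [S].

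By the classification of Barkley–Speyer and Dyer [BS, Thm. 1.1], every initial section is a $W$-translate of some $B_\lambda\sqcup T^-$. Here $W_\lambda=W^+\times W^-$ is a splitting into products of irreducible components, and $T^-=T\cap W^-$. Translating the type only renormalises a twisted building, so the next theorem covers all types.

**Theorem B.** *Let $X$ be an irreducible affine building. The twisted buildings of type $B_\lambda\sqcup T^-$ over $X$, up to isomorphism over $X$, correspond bijectively to the pairs consisting of*

* *a façade $Y=Y^+\times Y^-$ of direction $\lambda$, and*
* *a twin building $(Y^-,Z^-)$, up to isomorphism over $Y^-$.*

*The satellite is $Y^+\times Z^-$, and the pairing is given by formula (5.1).*

We deduce this from a reduction theorem valid in every Coxeter type (Theorem 4.2).

**Theorem C.** *In a twisted building $(X,Y)$ of any type, every partial isometry from $(W,W_A)$ whose domain meets both $W$ and $W_A$ extends to a twisted apartment. Any two chambers of the satellite $Y$ lie in a common twisted apartment.*

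For two chambers of $X$ the last assertion is false [S, Ex. 3.27].

**Theorem D.** *There is a twisted building in which $X$ is thick of rank $4$ and the satellite is thick of infinite rank.*

Outside affine type, we do not classify twisted buildings for all initial sections.

## 2. Codistances

We use standard facts about buildings from [AB, Ch. 5]. In particular, an isometry from a subset of $W$ into a building extends to $W$ [AB, Thm. 5.73]. None of these facts needs thickness or finite rank.

Write $+$ for symmetric difference, and put $u\cdot A=N(u)+uAu^{-1}$. Let
$$S_A=\{t\in T:t\cdot A=A+\{t\}\},\qquad W_A=\langle S_A\rangle .$$
By Dyer [D2] (see [S, §2.3]), $(W_A,S_A)$ is a Coxeter system with reflections $T\cap W_A$ and inversion sets $N_A(u)=A+u\cdot A$.

The set $A$ selects one half-space of $W$ for each wall $r\in T$:
$$H_A(r)=\{v\in W: r\notin N(v)+A\}.$$
We have $uH_A(r)=H_{u\cdot A}(uru^{-1})$, and $H_A(r)=H_B(r)$ if and only if $r\notin A+B$. Thus $t\in S_A$ if and only if $t$ permutes the half-spaces $H_A(r)$ with $r\ne t$.

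**Definition.** An *$A$-codistance* on $X$ is a map $f:X\to W$ such that every $s$-panel $P$ contains a chamber $p$ with
$$f(x)=f(p)s\quad(x\in P\setminus\{p\}),\qquad f(p)\in H_A(r),\ \text{ where } r=f(p)sf(p)^{-1}.$$
We call $r$ the *$f$-wall* of $P$. If $f$ is an $A$-codistance, then $uf$ is a $(u\cdot A)$-codistance.

Write $\langle y,x\rangle$ for Sykes's $\delta^*(y,x)$, where $x\in X$ and $y$ lies in the satellite $Y$. His axioms are equivalent to the following two.

* **(L)** For each $y\in Y$, the map $\langle y,\cdot\rangle$ is an $A$-codistance.
* **(R)** For each $x\in X$, every $t$-panel $Q$ of $Y$ contains a chamber $q$ with $\langle q,x\rangle\in H_A(t)$ and $\langle y,x\rangle=t\langle q,x\rangle$ for all $y\in Q\setminus\{q\}$.

Indeed, the twisted length satisfies $\ell_A(v^{-1}r)>\ell_A(v^{-1})$ exactly when $v\in H_A(r)$ [S, Prop. 2.3]. So (L) and (R) restate [S, Lem. 3.8], and they immediately imply his axioms (T2) and (T3). Axiom (T1) just defines $\delta^*(x,y)$.

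Replacing $\langle\,,\rangle$ by $u\langle\,,\rangle$ and $\delta_Y$ by $u\delta_Yu^{-1}$ changes the type from $A$ to $u\cdot A$. A *partial isometry* is a pair of isometries $\varphi:V\to X$ and $\psi:V'\to Y$, where $V\subseteq W$ and $V'\subseteq W_A$, such that
$$\langle\psi(u),\varphi(v)\rangle=u^{-1}v.$$
It is a *twisted apartment* if $V=W$ and $V'=W_A$.

A *section* of a codistance $f$ is an isometry $\varphi:W\to X$ with $f\varphi=\mathrm{id}$. Every chamber lies in the image of a section, by [S, Lem. 3.24] applied to the single map $f$. Call a pair of chambers $(c,x)$ *$f$-straight* if $f(x)=f(c)\delta(c,x)$.

**Lemma 2.1.** *Let $f$ be an $A$-codistance.*

(a) *For $x\in X$ and $v\in W$, there is a chamber $c$ with $f(c)=v$ and $(c,x)$ straight.*

(b) *If $(c,x)$ is straight and $z$ lies on a minimal gallery from $c$ to $x$, then $(c,z)$ and $(z,x)$ are straight.*

(c) *Let $(c,x)$ be straight, and let $P\ni x$ be a panel with $f$-wall $r$. If $f(c)\in H_A(r)$, then $(c,x')$ is straight for all $x'\in P$.*

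*Proof.* (a) Since $f$ maps each panel onto a panel of $W$, a minimal gallery from $f(x)$ to $v$ lifts to a gallery of the same type starting at $x$.

(b) Along a gallery of reduced type $s_1\cdots s_n$, the $i$-th step multiplies $f$ by $s_i$ or by $1$. The total factor is $s_1\cdots s_n$ only if no letter is omitted.

(c) Let $P$ have type $s$, and put $p=\operatorname{proj}_P(c)$. By (b), $(c,p)$ is straight. As $\delta(c,p)s$ is longer than $\delta(c,p)$, the chambers $f(p)$ and $f(c)$ lie on the same side of $r$. So $f(p)\in H_A(r)$, and every other $x'\in P$ satisfies $f(x')=f(p)s=f(c)\delta(c,x')$. ∎

By (a) and (c), the $\emptyset$-codistances are exactly the maps $\delta(c,\cdot)$.

## 3. Limit sections

Fix a limit section $B$. A *neighbourhood* (of $B$) is an intersection of finitely many half-spaces $H_B(r)$. Neighbourhoods are convex, and the limit condition says exactly that they are non-empty.

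Let $f$ be an $A$-codistance and $g$ a $B$-codistance. Say that $g$ is *attached to $f$ at $x$* if, for every neighbourhood $U$, there is a chamber $c$ such that $f(c)=g(c)\in U$ and $(c,x)$ is both $f$-straight and $g$-straight. This implies $f(x)=g(x)$.

**Lemma 3.1.**

(a) *If $\varphi:W\to X$ is an isometry and $f\varphi=g\varphi=\mathrm{id}$ on a neighbourhood $U_0$, then $g$ is attached to $f$ at every chamber of $\varphi(U_0)$.*

(b) *Suppose that $g$ is attached to $f$ at $x$, and that $P\ni x$ is a panel with wall $r\notin A+B$. Then $g$ is attached to $f$ at every chamber of $P$. In particular, if $A=B$ then $f=g$.*

*Proof.* For (a), take $c\in\varphi(U\cap U_0)$. For (b), choose $c$ for the neighbourhood $U\cap H_B(r)$, and apply Lemma 2.1(c) to both maps. The last assertion follows because $X$ is connected. ∎

We will use the following case of the isometry extension theorem.

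**(E)** Let $\varphi:W\to X$ be an isometry and $H$ a half-space with $v\in H$ and $vs\notin H$. If $\delta(\varphi(v),x)=s$, then some isometry $W\to X$ agrees with $\varphi$ on $H$ and sends $vs$ to $x$.

Indeed, for $w\in H$ we have $\ell(w^{-1}vs)>\ell(w^{-1}v)$, so $\delta(\varphi(w),x)=w^{-1}vs$.

**Lemma 3.2.** *Every isometry $\varphi:W\to X$ is a section of a unique $B$-codistance $g_\varphi$. For each $x\in X$,*
$$g_\varphi(x)=v\,\delta(\varphi(v),x)\quad\text{for all $v$ in some neighbourhood.}\tag{3.1}$$
*In particular, isometries that agree on a neighbourhood give the same codistance.*

*Proof.* Write $\varphi'\sim\varphi$ if the two isometries agree on a neighbourhood. Suppose that $\varphi'\sim\varphi$ and that an $s$-panel $P$ meets $\varphi'(W)$. It does so in chambers $\varphi'(v)$ and $\varphi'(vs)$ with $v\in H_B(vsv^{-1})$. By (E), every chamber of $P\setminus\{\varphi'(v)\}$ equals $\varphi''(vs)$ for some $\varphi''\sim\varphi$.

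By connectedness, every $x\in X$ is therefore of the form $\varphi'(w)$ with $\varphi'\sim\varphi$. Then $v\delta(\varphi(v),x)=w$ on a neighbourhood. Any two neighbourhoods meet, so $w$ depends only on $x$. Put $g_\varphi(x)=w$. The first paragraph shows that $g_\varphi$ is a $B$-codistance, and it is unique by Lemma 3.1. ∎

**Lemma 3.3.** *For $t\in S_B$, every neighbourhood $U$ contains an element $v\in H_B(t)$ with $v^{-1}tv\in S$.*

*Proof.* Let $U_0$ be the intersection of the half-spaces defining $U$ other than $H_B(t)$. Then $tU_0$ is also a neighbourhood. Choose $w\in U_0\cap tU_0\cap H_B(t)$. A minimal gallery from $w$ to $tw$ stays in $U_0$ and crosses the wall $t$. Let $v$ be its last chamber before the crossing. ∎

Let $\mathcal C_B(X)$ be the set of all $B$-codistances on $X$. It is a chamber system over $S_B$ for the equivalence relations
$$g\approx_t h\iff h(x)\in\{g(x),\,tg(x)\}\ \text{ for all }x\in X.$$
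For an isometry $\varphi$ and $u\in W$, let $\varphi u$ be the isometry $v\mapsto\varphi(uv)$. Thus $g_{\varphi u}(\varphi(w))=u^{-1}w$.

**Lemma 3.4.** *Let $t\in S_B$.*

(a) *We have $g_{\varphi t}\approx_t g_\varphi$ and $g_{\varphi t}\neq g_\varphi$.*

(b) *For each $x\in X$, every $\approx_t$-class has exactly one member whose value at $x$ lies in $H_B(t)$.*

*Proof.* (a) Fix $x$. By Lemma 3.3 there is a $v$ with $tv=vs$, $s\in S$, at which (3.1) holds for both $\varphi$ and $\varphi t$. Then
$$g_{\varphi t}(x)=v\,\delta(\varphi(vs),x)\in v\{1,s\}\,\delta(\varphi(v),x)=\{g_\varphi(x),\,tg_\varphi(x)\}.$$
The two maps differ at $\varphi(1)$.

(b) Let $g$ be in the class, and let $\varphi$ be a section of $g$ through $x$. Then $g_{\varphi t}(x)=tg(x)$, which gives existence.

Suppose that $h\approx_t g$ and $h(x)=g(x)\in H_B(t)$. If $v,vs\in H_B(t)$ and $h\varphi(v)=v$, then
$$h\varphi(vs)\in\{v,vs\}\cap\{vs,tvs\}=\{vs\}.$$
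Half-spaces are connected, so $h\varphi=\mathrm{id}$ on $H_B(t)$. Hence $h=g$ by Lemma 3.1. ∎

**Proof of Theorem A.** (1) Say that $(g,h)$ *has distance* $u\in W_B$ if $g=g_\varphi$ and $h=g_{\varphi u}$ for some $\varphi$. Then $(h,g)$ has distance $u^{-1}$. Since sections exist, distance $1$ means $g=h$.

*The distance is unique.* Let $u=t_1\cdots t_n$ be reduced in $W_B$. Applying Lemma 3.4(a) along the sequence $g_{\varphi t_1\cdots t_i}$ shows that $g(x)h(x)^{-1}\le u$ in the Bruhat order of $W_B$, for every $x$. Equality holds at $x=\varphi(1)$. So $g$ and $h$ determine $u$.

*Claim.* Suppose that $(g,h)$ has distance $u$, that $ut$ is longer than $u$ in $W_B$, and that $h'\approx_t h$ with $h'\neq h$. Then $(g,h')$ has distance $ut$.

Write $h=g_\psi$ and $g=g_{\psi u^{-1}}$, and put $H=H_B(t)$. Choose $v\in H$ with $tv=vs$, $s\in S$. On the $s$-panel of $\psi(v)$, both $h$ and $h'$ have image $\{v,tv\}$. Take $x$ in this panel with $h'(x)=v$. By Lemma 3.4(b), $x\ne\psi(v)$. By (E), there is an isometry $\psi'$ that agrees with $\psi$ on $H$ and has $\psi'(tv)=x$. Now $g_{\psi'}=h$ and $g_{\psi't}(x)=v$, so $g_{\psi't}=h'$ by Lemma 3.4.

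The isometries $\psi'u^{-1}$ and $\psi u^{-1}$ agree on $uH=H_{u\cdot B}(utu^{-1})$. This half-space equals $H_B(utu^{-1})$, because $utu^{-1}\notin N_B(u)$. Hence $g=g_{\psi'u^{-1}}$, which proves the claim.

For any $t$, the chamber $h''=g_{\psi t}$ is $t$-adjacent to $h$, and $(g,h'')$ has distance $ut$. If $ut$ is shorter than $u$, the claim applied to $h''$ shows that all other members of this $\approx_t$-class are at distance $u$ from $g$. So the distance is defined on all pairs in a component and satisfies the building axioms. Its $t$-panels are the $\approx_t$-classes. For the pairing $\langle g,x\rangle=g(x)$, axiom (L) holds by definition, and (R) is Lemma 3.4(b).

(2) Let $(X,Y)$ be a twisted building of type $B$. Define $\iota:Y\to\mathcal C_B(X)$ by $\iota(y)=\langle y,\cdot\rangle$. By (R), $\iota$ maps each $t$-panel $Q$ into a $\approx_t$-class.

This map on $Q$ is injective. Given $y\in Q$, choose $x$ with $\langle y,x\rangle\in H_B(t)$; by (R), no other chamber of $Q$ has this value at $x$. It is also onto the class. Given $h$ in the class, choose $x$ with $h(x)\in H_B(t)$; the chamber $q$ from (R) has $\iota(q)=h$ by Lemma 3.4(b).

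So $\iota$ preserves the types of galleries, and its image is closed under adjacency. It is therefore an isomorphism onto a component. Any isomorphism over $X$ onto a component preserves the pairing, and so equals $\iota$.

(3) The pair $(\varphi,\ u\mapsto g_{\varphi u})$ is a twisted apartment. Conversely, any twisted apartment $(\varphi,\psi)$ has $\psi(1)=g_\varphi$ by Lemma 3.2. ∎

## 4. A reduction theorem

Throughout this section we assume:

**(H)** $B$ is a limit section with $S_B$ finite and $B\cap W_B=\emptyset$. The initial section $A$ has the form $B\sqcup A'$ with $A'\subseteq W_B$, and $S_A\subseteq W_B$.

For $u\in W_B$, intersecting $N_B(u)=B+N(u)+uBu^{-1}$ with $W_B$ gives $N_B(u)=N(u)\cap W_B$. So $S_B$ is the canonical generating set of the reflection subgroup $W_B$ [D1]. Reflection orders restrict to reflection subgroups, so $A'$ is an initial section of $(W_B,S_B)$. Moreover,
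$$A+u\cdot A=A'+N_B(u)+uA'u^{-1}\qquad(u\in W_B).$$
Hence $S_A=S_{A'}$, where the latter is computed in $W_B$.

Put $D=\{d\in W:N(d)\cap W_B=\emptyset\}$. Every element of $W$ is uniquely of the form $ud$ with $u\in W_B$ and $d\in D$ [S, Prop. 2.5], and $N(ud)\cap W_B=N_B(u)$. Therefore $D=\bigcap_{t\in S_B}H_B(t)$ is a neighbourhood. Also, for $r\in T\cap W_B$,
$$ud\in H_A(r)\iff u\in H_{A'}(r),\qquad ud\in H_B(r)\iff u\in H_\emptyset(r),\tag{4.1}$$
where $H_{A'}$ and $H_\emptyset$ denote half-spaces of $W_B$.

**Lemma 4.1.** *Let $Y$ be a component of $\mathcal C_B(X)$. There are maps $\pi:X\to Y$ and $\rho:X\to D$ with*
$$g(x)=\delta_Y(g,\pi x)\,\rho(x)\qquad(g\in Y,\ x\in X).$$
*In particular, the fibre $\pi^{-1}(g)$ is the non-empty set $g^{-1}(D)$, and $\rho=g$ on it.*

*Let $P\ni x$ be an $s$-panel, and put $d=\rho(x)$ and $r=dsd^{-1}$.*

(a) *If $r\notin W_B$, then $\pi$ is constant on $P$. We call $P$ vertical.*

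(b) *If $r\in W_B$, then $r\in S_B$, the map $\rho$ is constant on $P$, and $\pi$ maps $P$ bijectively onto an $r$-panel. We call $P$ horizontal. Every panel of $Y$ is the image of a horizontal panel.*

(c) *Any two chambers in a fibre of $\pi$ are joined by a gallery using only vertical panels.*

*Proof.* Fix $x$. All the values $g(x)$ with $g\in Y$ lie in one coset $W_B\rho(x)$, where $\rho(x)\in D$. By (R) and (4.1), the map $g\mapsto\rho(x)g(x)^{-1}$ is an $\emptyset$-codistance on $Y$. So it equals $\delta_Y(\pi x,\cdot)$ for a unique chamber $\pi x$. This is the projection of [S, Cor. 3.15].

Put $g=\pi x$. Then $g(P)=\{d,ds\}$ and $N(ds)=N(d)+\{r\}$.

(a) Here $ds\in D$, so $P\subseteq g^{-1}(D)$.

(b) Here $ds=rd$ and $N_B(r)=N(ds)\cap W_B=\{r\}$. So $r\in S_B$, and $\rho=d$ on $P$. Since $d\in H_B(r)$, every other $x'\in P$ has $g(x')=rd$, that is, $\delta_Y(\pi x,\pi x')=r$. This holds for each $x\in P$, so $\pi$ embeds $P$ in an $r$-panel. Every $h$ in that panel has $h(P)=\{d,rd\}$, and hence lies in $\pi(P)$.

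For the last assertion, let $g\in Y$ and $t\in S_B$. By Lemma 3.3 choose $d\in D$ with $d^{-1}td\in S$, and then choose $x$ with $g(x)=d$.

(c) Let $x,x'\in\pi^{-1}(g)$, and join them by any gallery. Let $U$ be the intersection of $D$ with the half-spaces $H_B(r)$, where $r$ runs over the $g$-walls of that gallery. By Lemma 2.1(a) and (c), there is a chamber $c$ with $g(c)\in U$ such that $(c,x)$ and $(c,x')$ are $g$-straight. By Lemma 2.1(b) and the convexity of $D$, minimal galleries from $c$ to $x$ and to $x'$ stay in $g^{-1}(D)$. By (b), their panels are vertical. ∎

**Theorem 4.2.** *Assume* (H).

1. *The formula $f(x)=f'(\pi x)\rho(x)$ gives a bijection between the $A$-codistances $f$ on $X$ and the pairs $(Y,f')$, where $Y$ is a component of $\mathcal C_B(X)$ and $f'$ is an $A'$-codistance on $Y$.*
2. *The twisted buildings $(X,Z)$ of type $A$ are exactly those given by*
$$\langle z,x\rangle=\langle z,\pi x\rangle'\rho(x),$$
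*where $Y$ is a component of $\mathcal C_B(X)$ and $(Y,Z,\langle\,,\rangle')$ is a twisted building of type $A'$. Both $Y$ and $\langle\,,\rangle'$ are uniquely determined.*

*Proof.* Note first that for $a\in W_B$, the set $a\cdot B$ is a limit section with $A+a\cdot B\subseteq W_B$. Its neighbourhoods are the sets $aU$, where $U$ is a neighbourhood of $B$.

*Step 1. Let $f':Y\to W_B$ be any map and put $f=(f'\circ\pi)\rho$. Then $f$ is an $A$-codistance if and only if $f'$ is an $A'$-codistance.*

On a vertical panel over $g$ we have $f=ag$, where $a=f'(g)$. The map $ag$ is an $(a\cdot B)$-codistance, and the wall of the panel lies outside $W_B$. So the $A$-codistance condition holds there automatically.

On a horizontal panel $P$, the condition for $f$ is equivalent to the condition for $f'$ on $\pi(P)$, by Lemma 4.1(b) and (4.1). Every panel of $Y$ has the form $\pi(P)$.

*Step 2. The map $\rho$ determines $Y$.*

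Suppose that $Y_1$ and $Y_2$ give the same $\rho$. Take $g_\varphi\in Y_1$. Then $\rho\varphi=\mathrm{id}$ on $D$. Let $h\in Y_2$ be the projection of $\varphi(1)$, so that $h\varphi(1)=1$. If $d,ds\in D$ and $h\varphi(d)=d$, then
$$h\varphi(ds)\in\{d,ds\}\cap W_Bds=\{ds\}.$$
So $h\varphi=\mathrm{id}$ on $D$. By Lemma 3.1, $h=g_\varphi$, and hence $Y_1=Y_2$.

Since $W_Bf(x)=W_B\rho(x)$, it follows that $f$ determines $Y$, and then $f'$.

*Step 3. Every $A$-codistance $f$ has the stated form.*

Let $\varphi$ be a section of $f$, and let $Y$ be the component of $g_\varphi$. Call $g\in Y$ *good* if, for some $a\in W_B$, the map $ag$ is attached to $f$ at some chamber of $\pi^{-1}(g)$. By Lemmas 3.1(b) and 4.1(c), we then have $f=a\rho$ on the whole fibre. So it suffices to prove that every $g\in Y$ is good. By Lemma 3.1(a), $g_\varphi$ is good.

Let $g$ be good with constant $a$, and let $\delta_Y(g,h)=t\in S_B$. Choose a horizontal $s$-panel containing chambers $x,x'$ with $\pi x=g$ and $\pi x'=h$. Let $d$ be the value of $\rho$ on it. Then $ds=td$ and $f(x)=ad$. Hence $f(x')=a'd$ for some $a'\in\{a,at\}$. We show that $a'h$ is attached to $f$ at $x'$.

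Let $U$ be a neighbourhood of $B$. By Lemma 3.3, choose $e\in U\cap D$ with $s'=e^{-1}te\in S$. Put $w=e^{-1}d$. Then $s'w=ws$. This element is longer than $w$, since $e$ and $d$ lie on the same side of the wall $t$.

By Lemma 2.1(a), choose $c$ with $g(c)=e$ and $\delta(c,x)=w$. Then $\delta(c,x')=s'w$. So there is a chamber $c'$ with $\delta(c,c')=s'$ and $\delta(c',x')=w$, and it satisfies $\delta(c',x)=ws$. Thus $c'$ lies on a minimal gallery from $c$ to $x'$, and $x'$ lies on one from $c'$ to $x$.

For any codistance $k$, if $(c,x)$ is $k$-straight then so is $(c',x')$. There are three cases.

* If $k(x')=k(x)s$, then $(c,x')$ is straight, and Lemma 2.1(b) applies.
* If $k(c')=k(c)s'$, then $(c',x)$ is straight, and Lemma 2.1(b) applies.
* Otherwise $k(x')=k(x)$ and $k(c')=k(c)$, and the assertion is immediate.

Now $\pi c=g$, so $f(c)=ae$ and $h(c)=te$. Also $f(x)=ad$ and $h(x)=td$. Hence $(c,x)$, and therefore $(c',x')$, is straight for both $f$ and $h$. From $f(x')=a'd$ and $h(x')=d$ we get
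$$f(c')=a'h(c')=a'e\in a'U.$$
So $a'h$ is attached to $f$ at $x'$, and $h$ is good. As $Y$ is connected, part 1 follows.

*Step 4. Proof of part 2.*

Let $(X,Z)$ have type $A$. By (R) and the inclusion $S_A\subseteq W_B$, the coset $W_B\langle z,x\rangle$ does not depend on $z$. By part 1 and Step 2, all the maps $\langle z,\cdot\rangle$ come from the same component $Y$. This defines $\langle\,,\rangle'$ uniquely.

For two pairings related by the displayed formula, the two instances of (L) are equivalent by Step 1. The two instances of (R) are equivalent by (4.1), the equality $S_A=S_{A'}$, and the surjectivity of $\pi$. ∎

## 5. The affine classification

**Proof of Theorem B.** Put $B=B_\lambda$ and $A=B\sqcup T^-$. We first check (H).

Let $p$ be an interior point of the fundamental alcove. Then $H_B(r)$ is the side of the wall $r$ that contains $p+n\lambda$ for all large $n$. So $B$ is a limit section.

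Suppose that $\vec\beta(\lambda)\ne0$. The half-spaces $H_A(r)=H_B(r)$ whose walls are parallel to that of $r_\beta$ all face the same way, and $r_\beta$ reverses this direction. So $r_\beta$ lies in neither $S_A$ nor $S_B$.

On the other hand, $W_\lambda$ fixes $\lambda$, so it permutes the half-spaces $H_B(r)$ with $r\notin W_\lambda$. Hence a reflection $t\in W_\lambda$ lies in $S_B$ exactly when $N(t)\cap W_\lambda=\{t\}$. Thus $S_B$ is the canonical generating set of $W_\lambda$, which is finite, and $W_B=W_\lambda$. Clearly $B\cap W_\lambda=\emptyset$. So (H) holds with $A'=T^-$. Since $T^-$ is stable under conjugation by $W_\lambda$, we also have $S_{A'}=S_B$.

By Theorem 4.2, it remains to describe the twisted buildings $(Y,Z)$ of type $T^-$ for the group $W^+\times W^-$. Both buildings split as products, $Y=Y^+\times Y^-$ and $Z=Z^+\times Z^-$.

By (L) and (R), the $W^+$-coordinate of $\langle z,y\rangle'$ does not change when $z$ or $y$ moves in a panel whose type lies in $W^-$. So it is a function on $Z^+\times Y^+$. Likewise the $W^-$-coordinate is a function on $Z^-\times Y^-$.

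The axioms now say exactly that $(Y^+,Z^+)$ has type $\emptyset$ and that $(Y^-,Z^-)$ has type $T^-$. By Theorem A for the empty section, the first is $Y^+$ paired with itself by its Weyl distance. The second is an arbitrary twin building with $Y^-$ as one half. If $\delta^-$ is its codistance and $\pi=(\pi^+,\pi^-)$, the pairing is
$$\langle(y,z),x\rangle=\delta_{Y^+}(y,\pi^+x)\;\delta^-(z,\pi^-x)\;\rho(x).\tag{5.1}$$
The uniqueness assertions follow from those in Theorem 4.2. ∎

**Comparison with [S].** Sykes's construction starts from a parametrised apartment $\varphi$, his $\Sigma_0$. By [S, Def. 4.4], $\varphi$ is a section of the codistance from the base chamber of his façade. By Theorem A, his twisted building is therefore the component of $g_\varphi$. Different choices of $\varphi$ can give the same geometric façade with differently normalised pairings, and these count as different components.

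Every set $B_\lambda\sqcup T^-$ is an initial section, by a result of Dyer (see [W, Thm. 1.4]). When both $W^+$ and $W^-$ are non-trivial, no linear ordering of the root space defines it [BS, Thm. 1.2]. These mixed types do occur over thick buildings, and whether they occur depends on the building.

**Corollary 5.1.** *Let $X$ be the Bruhat–Tits building of $\mathrm{SL}_n(K)$.*

1. *If $K=\mathbb F_q((t))$, then every initial section is the type of a twisted building over $X$.*
2. *If $K=\mathbb Q_p$, then $B_\lambda\sqcup T^-$ is such a type if and only if every component of $W^-$ has type $\tilde A_1$.*

*Proof.* A façade is the building of a Levi subgroup [R], so it is a product of buildings of groups $\mathrm{SL}_m(K)$. As in the proof of Theorem B, a product has a twinning exactly when each factor has one.

For $K=\mathbb F_q((t))$, each factor is half of the twin building of $\mathrm{SL}_m(\mathbb F_q[t,t^{-1}])$. For $K=\mathbb Q_p$ and $m=2$, the factor is the $(p+1)$-regular tree, which has a twinning by the previous case. For $K=\mathbb Q_p$ and $m\ge3$, the factor admits no $T$-codistance, by the main theorem of [MV]. ∎

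## 6. Apartments

**Proof of Theorem C.** We use the wall argument from the proof of [S, Thm. 3.25] in both variables. By Zorn's lemma, assume that the partial isometry $(\varphi,\psi)$, with domain $(V,V')$, is maximal.

*The sets $V$ and $V'$ are convex.* Extend $\varphi$ to an isometry $\hat\varphi:W\to X$. By Lemma 2.1(b), the identity $\langle\psi(u),\hat\varphi(v)\rangle=u^{-1}v$ holds for all $u\in V'$ and all $v$ on minimal galleries between elements of $V$. By maximality, $V$ is convex. The same subword argument, using (R), applies to $V'$.

*We have $V=W$.* Otherwise take $v\in V$ with $vs\notin V$. Put $r=vsv^{-1}$, and let $P$ be the $s$-panel of $\varphi(v)$. For $u\in V'$, the map $f_u=u\langle\psi(u),\cdot\rangle$ is a $(u\cdot A)$-codistance with $f_u\varphi(v)=v$. Let
$$I=\{u\in V':vs\in H_{u\cdot A}(r)\}.$$
Membership of $u\in V'$ in $I$ depends only on whether $r\in N_A(u)$. So $I$ is convex.

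For $u\notin I$, the map $f_u$ equals $vs$ on all of $P\setminus\{\varphi(v)\}$. For $u\in I$, it equals $vs$ at exactly one chamber $x_u\in P$. If $u,ut\in I$ with $t\in S_A$, then $utu^{-1}\ne r$. So (L) and (R) give
$$f_{ut}(x_u)\in\{v,vs\}\cap\{vs,\,utu^{-1}vs\}=\{vs\}.$$
Hence all the $x_u$ coincide, and some $x\in P\setminus\{\varphi(v)\}$ has $f_u(x)=vs$ for every $u\in V'$. The convex set $V$ lies on one side of the wall $r$. So setting $\varphi(vs)=x$ extends the partial isometry, a contradiction.

*We have $V'=W_A$.* Otherwise take $u\in V'$ and $t\in S_A$ with $ut\notin V'$. Let $Q$ be the $t$-panel of $\psi(u)$, and let $I$ be the half-space $W\setminus uH_A(t)$. By (R), the equation
$$\langle y,\varphi(v)\rangle=tu^{-1}v$$
holds for all $y\in Q\setminus\{\psi(u)\}$ when $v\notin I$. It holds for exactly one chamber $y_v\in Q$ when $v\in I$. If $v,vs\in I$, then
$$\langle y_v,\varphi(vs)\rangle\in\{tu^{-1}v,\,tu^{-1}vs\}\cap\{u^{-1}vs,\,tu^{-1}vs\}=\{tu^{-1}vs\},$$
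because $tu^{-1}v$ and $u^{-1}vs$ lie on opposite sides of the wall $t$. So all the $y_v$ coincide. As before, we can extend $\psi$ to $ut$, a contradiction.

For two chambers of $Y$, we use induction on their distance. A single chamber $y$, paired with any $x\in X$, gives a partial isometry with domain $(\{\langle y,x\rangle\},\{1\})$.

Now suppose that $y$ and $y'$ lie in a twisted apartment. After reparametrising, $y=\psi(u)$ and $y'=\psi(1)$. Let $y''$ be $t$-adjacent to $y'$ and farther from $y$. By (R), the restriction of $\varphi$ to $H_A(t)$, together with $u\mapsto y$ and $t\mapsto y''$, is a partial isometry. It extends to a twisted apartment containing $y$ and $y''$. ∎

## 7. A satellite of infinite rank

We need a Kac–Moody construction. Its first step is a Bruhat-type decomposition of the kind found by Billig and Dyer [BD], and constructions of this sort are announced in [S, §1]. We include a proof, but claim novelty only for the example that follows it. For standard facts on Kac–Moody groups, see [M].

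Let $G$ be a minimal complex Kac–Moody group of simply connected type. Let $\mathbf T$, $\mathbf B$, $\mathbf N$ be its standard torus, Borel subgroup and monomial subgroup, with $W=\mathbf N/\mathbf T$. Let $U_\beta$ be the root group of a real root $\beta$.

Order the real span of the roots lexicographically, using a basis of linear functionals. Let $\Psi$ be the set of real roots that are positive for this order, and put
$$A=\{r_\beta:\beta>0,\ \beta\notin\Psi\}.$$
This is an initial section of the reflection order that compares the vectors $\beta/\operatorname{ht}\beta$. For $\beta\in\Psi$ we have $H_A(r_\beta)=\{w:w^{-1}\beta>0\}$.

**Proposition 7.1.** *There is a twisted building of type $A$ over $X=G/\mathbf B$ whose satellite is thick.*

*Proof.* Put $M=\langle\mathbf T,\ U_\beta:\beta\in\Psi\rangle$. Consider the $s$-panel of $w\mathbf B$, where $\beta=w\alpha_s\in\Psi$. The group $U_\beta$ fixes $w\mathbf B$ and is transitive on the other chambers of the panel. By connectedness, every $M$-orbit in $X$ contains some $w\mathbf B$.

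Take an integrable highest weight module with regular highest weight $\Lambda$ and highest weight vector $v_\Lambda$. The least weight occurring in $gv_\Lambda$ depends only on $Mg\mathbf B$, and it equals $w\Lambda$ on $Mw\mathbf B$. So $f(mw\mathbf B)=w$ is well defined. By the description of panels above, $f$ is an $A$-codistance.

Let $t=r_\beta\in S_A$ with $\beta\in\Psi$, and let $\dot t\in\mathbf N$ represent $t$. The set $\Psi\setminus\{\beta\}$ is $t$-stable. So the group $R_0$ generated by its root groups is normalised by $\mathbf T$ and $\dot t$. Let $R$ be generated by the $U_\beta$-conjugates of $R_0$. Then $M=R\,\mathbf T\,U_\beta$. A computation in $\mathrm{SL}_2$ gives
$$\dot t u\in U_\beta\mathbf T U_{-\beta}\qquad(1\ne u\in U_\beta).\tag{7.1}$$

We claim that $\dot t$ normalises $R$. Let $\gamma\in\Psi\setminus\{\beta\}$. At least one of the pairs $\{\beta,\gamma\}$ and $\{-\beta,\gamma\}$ is prenilpotent. Both $\Psi$ and $t\Psi$ contain all real roots that are positive combinations of their members. So by the commutator relations, $U_\beta$ or $U_{-\beta}$, respectively, conjugates $U_\gamma$ into $R_0$. In either case, using (7.1) in the second, every $\dot tu$ with $u\in U_\beta$ conjugates $U_\gamma$ into $R$. This proves the claim.

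It follows that $\dot tM\dot w=R\,\mathbf T\,\dot tU_\beta\dot w$. If $w^{-1}\beta\in\Psi$, this set lies in $M\dot t\dot wM$. Otherwise, by (7.1), it lies in $M\dot t\dot wM\cup M\dot wM$. Since $M$ preserves $f$, we also have $M\cap\mathbf N=\mathbf T$ and $U_{-\beta}\not\subseteq M$.

Let $\mathbf N_A\le\mathbf N$ be the preimage of $W_A$, and put $G_A=\langle M,\mathbf N_A\rangle$. We have shown that $(G_A,M,\mathbf N_A,S_A)$ is a Tits system. So $Y=G_A/M$ is a thick building of type $(W_A,S_A)$.

The pairing $\langle gM,x\rangle=f(g^{-1}x)$ is $G_A$-invariant and satisfies (L). It suffices to check (R) for the $t$-panel $\{M\}\cup\{u\dot tM:u\in U_\beta\}$. This panel is stable under $M$ and $\dot t$, so we may assume that $x=w\mathbf B$ with $w\in H_A(t)$. Then $U_\beta$ fixes $x$. Hence $\langle M,x\rangle=w$ and $\langle u\dot tM,x\rangle=tw$. ∎

**Proof of Theorem D.** Take the $4\times4$ generalised Cartan matrix with all off-diagonal entries $-2$. Then $W$ is the free product of the four groups $\langle s_i\rangle$, and $s_i\alpha_j=\alpha_j+2\alpha_i$ for $i\ne j$.

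Let $\lambda$ be the functional with values $(1,-3,1,0)$ on $\alpha_1,\dots,\alpha_4$. Apply Proposition 7.1 to a basis of functionals beginning with $\lambda$ and $\operatorname{ht}$. Then
$$\Psi=\{\beta:\lambda(\beta)>0\}\cup\{\beta>0:\lambda(\beta)=0\}.$$
The reflection subgroup $W'=\langle r_\beta:\lambda(\beta)=0\rangle$ fixes $\lambda$. Each of its canonical generators permutes the positive roots of $W'$ other than its own [D1], and therefore lies in $S_A$. So it suffices to prove that $W'$ is not finitely generated.

The group $W$ acts trivially on the root lattice modulo $2$, and $\lambda(\alpha_i)$ is odd for $i\le3$. Hence every root in $\ker\lambda$ lies in $W\alpha_4$, and $W'$ is generated by conjugates of $s_4$.

Composing $\lambda$ on the right successively with $s_1,s_2,s_3,s_1,s_2,s_3$ gives
$$(-1,-1,3,2),\ \ (-3,1,1,0),\ \ (-1,3,-1,2),\ \ (1,1,-3,0),\ \ (3,-1,-1,2),\ \ (1,-3,1,0).$$
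So $\tau=(s_1s_2s_3)^2$, which has infinite order, fixes $\lambda$. Thus $\tau^ns_4\tau^{-n}\in W'$ for all $n\in\mathbb Z$.

Put $W_0=\langle s_1,s_2,s_3\rangle$. Define a homomorphism
$$\theta:W\longrightarrow\Big(\bigoplus_{w\in W_0}\mathbb F_2\,e_w\Big)\rtimes W_0$$
that is the identity on $W_0$ and sends $s_4$ to $e_1$. Since $W'$ is generated by conjugates of $s_4$, its image lies in the elementary abelian base group. The image contains the infinitely many elements $e_{\tau^n}$. So $\theta(W')$, and hence $W'$, is not finitely generated. ∎

## References

[AB] P. Abramenko, K. S. Brown, *Buildings: Theory and Applications*, Grad. Texts in Math. 248, Springer, 2008.

[BS] G. T. Barkley, D. E Speyer, *Combinatorial descriptions of biclosed sets in affine type*, Comb. Theory 4(2) (2024), Paper No. 7.

[BD] Y. Billig, M. Dyer, *Decompositions of Bruhat type for the Kac–Moody groups*, Nova J. Algebra Geom. 3 (1994).

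[CL] P.-E. Caprace, J. Lécureux, *Combinatorial and group-theoretic compactifications of buildings*, Ann. Inst. Fourier 61 (2011); arXiv:0901.4188.

[DMV] A. Devillers, B. Mühlherr, H. Van Maldeghem, *Codistances of 3-spherical buildings*, Math. Ann. 354 (2012); arXiv:0807.2781.

[D1] M. Dyer, *Reflection subgroups of Coxeter systems*, J. Algebra 135 (1990), 57–73.

[D2] M. Dyer, *Hecke algebras and shellings of Bruhat intervals II: twisted Bruhat orders*, Contemp. Math. 139 (1992), 141–165.

[M] T. Marquis, *An Introduction to Kac–Moody Groups over Fields*, EMS, 2018.

[MV] B. Mühlherr, H. Van Maldeghem, *Codistances in buildings*, Innov. Incidence Geom. 10 (2009).

[R] G. Rousseau, *Euclidean Buildings: Geometry and Group Actions*, EMS, 2023.

[S] H. Sykes, *Buildings governed by twisted Bruhat orders*, arXiv:2611.02925.

[W] W. Wang, *Infinite reduced words, lattice property and braid graph of affine Weyl groups*, arXiv:1803.03017.
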